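\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Packing $(1,2^5)$-coloring of subcubic planar graphs\\ via the Five Color Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is packing $(1,2^5)$-colorable if its vertices can be split into an independent set and five sets in each of which any two vertices are at distance at least $3$. Gastineau and Togni asked whether the Petersen graph is the only connected subcubic graph without such a coloring. Liu and Wang settled the planar case by discharging, with a long case analysis and a computer verification of reducible configurations.

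In this paper, we give a short proof of the theorem of Liu and Wang. It uses neither discharging nor a computer, and the only result it quotes is the Five Color Theorem. We delete a suitable maximum independent set, contract the interiors of the paths that remain, $5$-color an associated planar graph, and finish greedily. The proof also shows that the independent color class can be taken to be a maximum independent set.

\vspace{3mm}
\noindent\emph{Keywords}: packing coloring, subcubic graphs, planar graphs, maximum independent sets, Five Color Theorem.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is an \emph{$i$-packing} if no two of its members are within distance $i$. A \emph{packing $(s_1,\ldots,s_k)$-coloring} of $G$ assigns one of $k$ colors to each vertex so that the $j$th color class is an $s_j$-packing for every $j$. Exponents denote repeated entries. Thus a packing $(1^k)$-coloring is a proper $k$-coloring of $G$, and a packing $(2^k)$-coloring is a proper $k$-coloring of the square of $G$. Thomassen~\cite{T} and, independently, Hartke, Jahanbekam, and Thomas~\cite{HJT} showed that subcubic planar graphs are packing $(2^7)$-colorable, as Wegner~\cite{W} had conjectured.

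Gastineau and Togni~\cite{GT} studied colorings of subcubic graphs that use both kinds of classes. They proved that a packing $(1^2,2^3)$-coloring and a packing $(1,2^6)$-coloring always exist. The first result was improved by Liu, Zhang, and Zhang~\cite{LZZ} and then by Hou, Liu, and Wang~\cite{HLW}, who found packing $(1^2,2^2)$-colorings of all connected subcubic graphs other than the Petersen graph. To our knowledge, the corresponding improvement of the second result is still open.

\begin{question}[Gastineau and Togni~\cite{GT}]\label{question}
Does every connected subcubic graph other than the Petersen graph have a packing $(1,2^5)$-coloring?
\end{question}

The answer is positive for cubic Halin graphs, by Tarhini and Togni~\cite{TT}. Mortada and Togni~\cite{MT} treated graphs with no two adjacent heavy vertices, where a vertex is heavy if it and all its neighbours have degree three. El Zein and Mortada treated graphs in which each vertex of degree three lies on a cycle of length at most four (see~\cite{EM}), and Romaniello~\cite{R} showed that four $2$-packings suffice in the claw-free case. The closest work to ours is that of Liu and Wang~\cite{LW}, who answered Question~\ref{question} for planar graphs. Their proof, the only earlier one we know, excludes more than twenty configurations from a minimal counterexample, many of them by computer, and then applies discharging.

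Graphs in this paper are finite and simple, and \emph{subcubic} means of maximum degree at most three. We write $N(v)$ for the set of neighbours of $v$ in $G$. All congruences are modulo $3$.

\section{Main result and sharpness example}

We give a new proof of the theorem of Liu and Wang~\cite{LW}, which is the first sentence of the following statement.

\begin{theorem}\label{main}
If $G$ is a subcubic planar graph, then $G$ has a packing $(1,2^5)$-coloring. Moreover, the $1$-packing can be chosen to be a maximum independent set of $G$.
\end{theorem}

The only result we assume is Heawood's Five Color Theorem~\cite{H}: \emph{every planar graph has a proper vertex coloring with five colors}.

Several of our tools have precedents. Choosing extremal independent sets, improving them by switches, and coloring the square on the remaining vertices is an established approach to packing colorings; see~\cite{BKL,HLW,LZZ}. Lemma~\ref{nocycle} is a variant of a Brooks-type theorem of Catlin and Lai~\cite{CL}, and we prove it by the cycle-shifting argument customary for such theorems. Coloring part of the square by means of a planar graph is an idea of Thomassen~\cite{T}. What we add is the contraction in Section~\ref{proofsection}, prepared by Lemma~\ref{choice}, which reserves a color for every third vertex of each remaining path.

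For completeness, we recall why five $2$-packings are needed.

\begin{example}[Liu and Wang~\cite{LW}]
In the triangular prism, subdivide once an edge that lies in no triangle. Take two copies of this graph and join their vertices of degree two. The resulting cubic planar graph has no packing $(1,2^4)$-coloring.
\end{example}

\begin{proof}
Each copy has seven vertices and diameter two, so at least three of its vertices belong to the $1$-packing. At most two of these lie on its two triangles. Hence both subdivision vertices belong to the $1$-packing, although they are adjacent.
\end{proof}

\section{Optimal independent sets}

In this section $G$ is any subcubic graph. Our plan is to find a maximum independent set whose deletion leaves only paths and triangles, and then to describe how each path is attached to the rest of the graph.

Let $I$ be a maximum independent set. Every vertex outside $I$ has a neighbour in $I$, so each component of $G-I$ is a path or a cycle. We use the following terms, all relative to $I$.
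\begin{itemize}
\item A vertex of $G-I$ is \emph{inner} if it has degree two in $G-I$, and \emph{outer} otherwise. An inner vertex $v$ has exactly one neighbour in $I$, denoted by $v^*$.
\item An inner vertex is \emph{deep} if its two neighbours in $G-I$ are inner and nonadjacent.
\item A vertex is \emph{full} if it has three neighbours in $I$.
\end{itemize}
\emph{Switching} at an inner vertex $v$ produces the maximum independent set $I_v=(I\setminus\{v^*\})\cup\{v\}$.

\begin{lemma}\label{exchange}
Let $u,v$ be distinct nonadjacent inner vertices. Then $u^*\ne v^*$. Furthermore, if $x$ is adjacent to both $u^*$ and $v^*$ but to neither $u$ nor $v$, then $x$ is full.
\end{lemma}

\begin{proof}
The set $I'=(I\setminus\{u^*,v^*\})\cup\{u,v\}$ is independent, so $u^*\ne v^*$ because $I$ is maximum. The vertex $x$ has at least two neighbours in $I$, so $x\notin I'$. If $x$ were not full, then $I'\cup\{x\}$ would be an independent set larger than $I$.
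\end{proof}

Let $q(I)$ be the number of $4$-cycles of $G$ with two vertices in $I$. We call a maximum independent set \emph{optimal} if it minimizes $q$ and, subject to this, has as few full vertices as possible.

\begin{lemma}\label{switch}
Let $I$ be optimal, and let $v$ be an inner vertex with neighbours $u,w$ in $G-I$.
\begin{enumerate}
\item[(a)] If $u$ and $w$ have no common neighbour in $I$, then $v^*$ lies on no $4$-cycle with two vertices in $I$.
\item[(b)] If $v$ is deep, then $v^*$ has no full neighbour, and $I_v$ is optimal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $N(v)=\{u,w,v^*\}$, and no vertex of $I$ is adjacent to two of these vertices. So every $4$-cycle counted by $q(I_v)$ has two vertices in $I\setminus\{v^*\}$; that is, it is counted by $q(I)$ and avoids $v^*$. The minimality of $q(I)$ gives (a), and also $q(I_v)=q(I)$.

(b) By Lemma~\ref{exchange}, $u^*\neq w^*$, so $q(I_v)=q(I)$ as above. Each of $u,w,v^*$ has at most two neighbours in $I_v$, so the switch creates no full vertex. A full neighbour of $v^*$ would cease to be full. Both assertions now follow from the optimality of $I$.
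\end{proof}

\begin{lemma}\label{nocycle}
There is an optimal set $I$ such that every component of $G-I$ is a path or a triangle.
\end{lemma}

\begin{proof}
Call a cycle \emph{long} if it is not a triangle. Choose an optimal set $I_0$ with as few long cycles in $G-I_0$ as possible, and suppose that there is one, say $C_0$. Given $I_j$ and $C_j$, pick $v_j\in V(C_j)$, with $v_j\ne z_{j-1}$ if $j\ge1$. Let $z_j$ be the neighbour of $v_j$ in $I_j$, and obtain $I_{j+1}$ by switching at $v_j$. As $v_j$ is deep, $I_{j+1}$ is optimal by Lemma~\ref{switch}(b). The switch destroys $C_j$ and creates at most one cycle, which must contain $z_j$. By the choice of $I_0$, the number of long cycles is unchanged and $z_j$ lies on a long cycle $C_{j+1}$ of $G-I_{j+1}$. Thus the process never stops.

As $G$ is finite, there is an $m$ such that $C_0,\ldots,C_m$ are pairwise disjoint and $C_{m+1}$ meets some $C_j$ with $j\le m$. We claim that $v_j\in I_{m+1}$. Otherwise $v_j=z_\ell$ for some $\ell$ with $j<\ell\le m$. Then $v_\ell$ is the neighbour of $v_j$ outside $C_j$, so $v_\ell=z_j\in V(C_{j+1})$. This forces $\ell=j+1$, contrary to the choice of $v_{j+1}$.

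The vertices $v_{j+1},\ldots,v_m$ are not on $C_j$, so the path $C_j-v_j$ lies in $G-I_{m+1}$, and hence in the component $C_{m+1}$. Its ends are nonadjacent, since $C_j$ is a long induced cycle. Relative to $I_{m+1}$, they are inner vertices with the same neighbour $v_j\in I_{m+1}$. This contradicts Lemma~\ref{exchange}.
\end{proof}

From now on, fix $I$ as in Lemma~\ref{nocycle}. Two distinct vertices outside $I$ \emph{see} each other if their distance in $G$ is at most two. For a path component $P=p_1\ldots p_k$ of $G-I$ and $2\le i\le k-1$, let
\[
X_i=N(p_i^*)\setminus\{p_j: |j-i|\le2\}.
\]
Then $|X_i|\le 2$, and all vertices of $X_i$ are outer by Lemma~\ref{exchange}. Moreover,
\begin{equation}\label{sees}
p_i \text{ sees only the vertices of } X_i \text{ and the vertices } p_j \text{ with } 1\le |j-i|\le 2 .
\end{equation}

We will give a single color to the inner vertices $p_j$ with $j$ in one residue class $s$, and color the others greedily from $p_{k-1}$ down to $p_2$. The vertices $p_3$ and $p_2$ need extra room, because they see the previously colored end $p_1$. The next lemma provides it.

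\begin{lemma}\label{choice}
Let $P=p_1\ldots p_k$ be a path component of $G-I$ with $k\ge4$. There are a residue $s\not\equiv k$ and a set $S\subseteq (X_2\cup X_3)\setminus\{p_1,p_k\}$ with $|S|\le1$ such that
\begin{enumerate}
\item[(i)] $S\cap X_j=\emptyset$ whenever $2\le j\le k-1$ and $j\equiv s$;
\item[(ii)] $|X_i\setminus S|\le1$ whenever $i\in\{2,3\}$ and $i\not\equiv s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition, $p_1\notin X_2\cup X_3$. Consider any $x\in(X_2\cup X_3)\setminus\{p_k\}$, so that $x\notin V(P)$, and let $M(x)=\{j:x\in X_j\}$. If two indices in $M(x)$ differ by at least two, then $x$ is full by Lemma~\ref{exchange}. In that case $M(x)=\{2,k-1\}$ by Lemma~\ref{switch}(b), since $p_3,\ldots,p_{k-2}$ are deep. Therefore
\begin{equation}\label{patterns}
M(x)\text{ is one of }\ \{2\},\ \{3\},\ \{2,3\},\ \{3,4\},\ \{2,k-1\}.
\end{equation}

\textbf{Case 1:} $k\not\equiv1$. Write $\{2,3\}=\{i,i'\}$ with $i\equiv k$. If $|X_i|\le1$, take $S=\emptyset$ and $s=i'$. Otherwise pick $x\in X_i\setminus\{p_k\}$ and let $S=\{x\}$. If $M(x)=\{2,3\}$, take $s=1$. If not, then by~\eqref{patterns} every index in $M(x)$ is congruent to $i$ or to $1$, and we take $s=i'$.

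\textbf{Case 2:} $k\equiv1$. If $|X_2|\le1$ or $|X_3|\le1$, take $S=\emptyset$ and $s=3$ or $s=2$, respectively. So let $|X_2|=|X_3|=2$. Then $N(p_3^*)=X_3\cup\{p_3\}$ does not contain $p_1$, and Lemma~\ref{switch}(a) applies to $v=p_2$. Hence no $4-$cycle contains both $p_2^*$ and $p_3^*$, which are distinct as $p_2\notin N(p_3^*)$. It follows that $X_2\ne X_3$.

\textbf{Case 2.1:} $p_k\notin X_3$. Pick $x\in X_3\setminus X_2$. By~\eqref{patterns}, $M(x)\subseteq\{3,4\}$, and we take $S=\{x\}$ and $s=2$.

\textbf{Case 2.2:} $p_k\in X_3$. Then $k\ne4$, so $k\ge7$. Pick $x\in X_2\setminus X_3$; thus $x\neq p_k$. If $M(x)=\{2\}$, take $S=\{x\}$ and $s=3$. Otherwise $M(x)=\{2,k-1\}$ and $x$ is full. Switch at the deep vertex $p_3$ to obtain an optimal set $I'$. Relative to $I'$, the vertex $p_k$ is inner because its neighbour $p_3^*$ has left the set, and $p_{k-2}$ is still inner because $k\ge7$. So $p_{k-1}$ is deep. Its neighbour $p_{k-1}^*\in I'$ is adjacent to $x$, which is still full since it is not adjacent to $p_3^*$. This contradicts Lemma~\ref{switch}(b).
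\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofsection}

Let $G$ be a subcubic planar graph and let $I$ be as in Lemma~\ref{nocycle}. We use $I$ as the $1$-packing. It remains to color $V(G)\setminus I$ with five colors so that vertices that see each other get different colors. We call such a coloring, complete or partial, \emph{good}.

Let $H$ be the graph on $V(G)\setminus I$ in which two vertices are adjacent if they are adjacent in $G$ or have a common neighbour in $I$. It arises from $G$ by replacing each vertex of $I$ with a clique on its at most three neighbours. The new edges can be drawn alongside the deleted ones, so $H$ is planar.

For each path component $P=p_1\ldots p_k$ of $G-I$ with $k\ge3$, let $S_P=\{p_1\}$ if $k=3$, and let $S_P$ be the set given by Lemma~\ref{choice} if $k\ge4$. The set
\[
W_P=\{p_2,\ldots,p_{k-1}\}\cup S_P
\]
induces a connected subgraph of $H$. Contract all these subgraphs, discarding loops and repeated edges. By the Five Color Theorem, the resulting planar graph has a proper $5$-coloring. Give each outer vertex the color of its image, and let $c_P$ be the color of the image of $W_P$. The inner vertices remain uncolored for now.

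\begin{claim}\label{outer}
This coloring of the outer vertices is good. For each $P$ as above, a vertex of $\{p_1,p_k\}\cup X_2\cup\dots\cup X_{k-1}$ has color $c_P$ if and only if it belongs to $S_P$.
\end{claim}

\begin{proof}
Each $W_P$ contains at most one outer vertex, and two of these sets can meet only in an outer vertex. So no two outer vertices are identified, and an outer vertex is identified with $W_P$ only if it belongs to $S_P$. Every vertex listed in the claim is outer and has a neighbour in $W_P$ in the graph $H$. This proves the second assertion.

Two outer vertices that see each other are either adjacent in $H$, and so colored differently, or are the ends of a path component $P=p_1p_2p_3$. In the latter case $p_1$ has color $c_P$ and $p_3$ does not.
\end{proof}

\begin{claim}\label{inner}
The coloring extends to a good coloring of $V(G)\setminus I$.
\end{claim}

\begin{proof}
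By Lemma~\ref{exchange}, inner vertices in different components of $G-I$ do not see each other, so we treat each component separately. In a component with three vertices, whether a path or a triangle, an inner vertex $v$ sees at most four vertices: the other two in the component and the other neighbours of $v^*$. Such vertices can be colored greedily.

Now let $P=p_1\ldots p_k$ be a path component with $k\ge4$, and let $s$ be the residue given with $S_P$ by Lemma~\ref{choice}. Give color $c_P$ to every inner vertex $p_j$ with $j\equiv s$. The coloring remains good by~\eqref{sees}, Claim~\ref{outer}, and Lemma~\ref{choice}(i), since $p_1,p_k\notin S_P$.

Color the other inner vertices of $P$ in decreasing order of index. When we reach $p_i$, we count the vertices it sees that already have a color other than $c_P$. There are no such inner vertices of smaller index, so by~\eqref{sees} they are of two kinds.
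\begin{itemize}
\item \emph{Those of the form $p_{i+1}$ or $p_{i+2}$.} One of the indices $i+1,i+2$ is congruent to $s$ and hence is not $k$. It either exceeds $k$ or belongs to a vertex of color $c_P$. So there is at most one vertex of this kind.
\item \emph{Those in $X_i\setminus S_P$, together with $p_1$ if $i\le3$.} There are at most two of these, by $|X_i|\le2$ if $i\ge4$ and by Lemma~\ref{choice}(ii) if $i\le3$.
\end{itemize}
Thus at most three of the four colors other than $c_P$ are forbidden, and $p_i$ can be colored.
\end{proof}

The five color classes given by Claim~\ref{inner} are $2$-packings of $G$, and together with the maximum independent set $I$ they partition $V(G)$. This proves Theorem~\ref{main}. \qed

\section{Concluding Remarks}

Planarity was used only to $5$-color one minor of $H$. The proof therefore applies to the subcubic members of any class of $5$-colorable graphs that is closed under minors and $Y$--$\Delta$ transformations. Linklessly embeddable graphs form such a class: they have these closure properties and no $K_6$ minor~\cite{RST2}, and graphs with no $K_6$ minor are $5$-colorable~\cite{RST1}. Hence Question~\ref{question} has a positive answer for linklessly embeddable graphs. Unlike Theorem~\ref{main}, this extension depends on the Four Color Theorem, through~\cite{RST1}.

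Our argument does not settle Question~\ref{question} in general. For the Petersen graph, $G-I$ is a matching with three edges, nothing is contracted, and $H=K_6$.

\end{document}
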